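\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{cite}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\IE}{\mathbb{E}}
\DeclareMathOperator{\IP}{\mathbb{P}}
\newcommand{\1}[1]{\mathbf{1}\{#1\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZP}{\mathbb{Z}_+}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
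\newcommand{\cH}{\mathcal{H}}
\newcommand{\uB}{\mathsf{B}}
\newcommand{\uG}{\mathsf{G}}
\newcommand{\uT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}

\title{Complexity of stability for finite slotted ALOHA systems with Bernoulli arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the classical slotted ALOHA system, in which finitely many users with unlimited buffers receive independent Bernoulli streams of packets and transmit them, with fixed user-dependent probabilities, over a collision channel. The problem of finding an explicit necessary and sufficient condition for stability goes back to Tsybakov and Mikhailov (1979). We prove that deciding stability is $\#\mathrm{P}$-hard. Hence, unless $\mathrm{P}=\mathrm{NP}$, no exact criterion valid for all numbers of users can be checked in polynomial time. The conclusion holds even if the criterion is only required to separate positive recurrence from transience. The proof constructs systems in which most collisions belong to rare, long episodes of congestion, and shows that the frequency of these episodes encodes a count of subset sums.
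\end{abstract}

\section{Introduction}
\label{sec:intro}

The ALOHA protocol, introduced by Abramson~\cite{abramson}, is the simplest rule by which several users can share a communication channel without coordination. We study its slotted, buffered version, as formulated by Tsybakov and Mikhailov~\cite{TM}. There are $N$ users, labelled by $[N]:=\{1,\ldots,N\}$, each with a queue of packets. In each time slot, user~$i$, if its queue is non-empty, transmits a packet with probability~$p_i$. If exactly one user transmits, its packet is delivered and leaves the system; otherwise nothing is delivered. At the end of the slot, a new packet joins queue~$i$ with probability~$\lambda_i$.

Formally, let $A_i(t)$ and $\xi_i(t)$, for $i\in[N]$ and $t\in\ZP:=\{0,1,2,\ldots\}$, be independent Bernoulli variables with means $\lambda_i$ and $p_i$, respectively. The queue lengths satisfy
\begin{equation}
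\label{eq:dynamics}
Q_i(t+1)=Q_i(t)+A_i(t)-X_i(t)\prod_{j\neq i}(1-X_j(t)),
\end{equation}
where $X_i(t):=\xi_i(t)\1{Q_i(t)\geq1}$. If all parameters lie in $(0,1)$, then $Q$ is an irreducible Markov chain on $\ZP^N$. The system is \emph{stable} if this chain is positive recurrent. The stability problem for ALOHA asks for a description of the set of pairs $(\lambda,p)$ for which this is so.

Our purpose is to show that this problem has no efficiently checkable solution, under the usual hypotheses of complexity theory. Theorem~\ref{thm:main} says that a test for stability can be used to compute permanents in polynomial time, so that deciding stability is $\#\mathrm{P}$-hard. It is deduced from a probabilistic result, Theorem~\ref{thm:encoding}, which exhibits explicit systems that are positive recurrent or transient according to the value of a sum over exponentially many subsets of users. Precise statements are in Section~\ref{sec:results}; before giving them, we review what is known.

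For two users, an explicit stability condition was found in~\cite{TM}; see also Rao and Ephremides~\cite{RE}. For general $N$, Szpankowski~\cite{szp} obtained a recursive characterization, later extended to other coupled queues by Borst, Jonckheere and Leskel\"a~\cite{BJL}. It involves the stationary probabilities that given sets of queues are simultaneously empty in smaller systems. These have been evaluated explicitly only to the extent needed for $N\leq3$; see the accounts in~\cite{BMP,KM}. Later work has therefore sought conditions that avoid or simplify these probabilities. Inner and outer bounds on the stability region are given in~\cite{RE,LE,KM}. Bordenave, McDonald and Prouti\`ere~\cite{BMP} gave an explicit approximation, obtained by treating the queues as independent, which is exact in a limit of many users with small rates; see also the fixed-point framework of Dai~\cite{dai}.

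The dynamics~\eqref{eq:dynamics} are monotone: making one queue longer never shortens another. Jackson networks share this property, and for them Goodman and Massey~\cite{GM} showed how to identify the stable queues by solving at most $N$ systems of linear equations. A polynomial-time result for controlled branching networks is due to Br\'azdil and Kiefer~\cite{BK}. At the other extreme, Gamarnik~\cite{gamarnik} proved that stability of general constrained random walks on $\ZP^N$ is undecidable, and Gamarnik and Katz~\cite{GK} proved the same for a class of multiclass priority networks.

These undecidability proofs use the freedom to design transition rules, or routes and priorities, in order to simulate a machine. ALOHA offers no such freedom: there is no routing, each user is described by two numbers, and every user interferes with every other by the same rule. We know of no earlier hardness result for its stability. Theorem~\ref{thm:main} shows that the difficulty of evaluating Szpankowski's condition is shared by every exact criterion.

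\section{Main results}
\label{sec:results}

In order to speak of algorithms, we restrict the parameters as follows.

\begin{description}
\item[(P)] For every user $i$, both $\lambda_i$ and $p_i$ are rational numbers in $(0,1)$.
\end{description}

The \emph{size} of such a system is the number of binary digits needed to write down all the numerators and denominators. We will use Valiant's theorem~\cite{valiant} that computing the permanent of a square matrix with entries in $\{0,1\}$ is $\#\mathrm{P}$-complete. Hardness is always meant with respect to polynomial-time Turing reductions.

\begin{theorem}
\label{thm:main}
Deciding whether a slotted ALOHA system satisfying~\textup{(P)} is stable is $\#\mathrm{P}$-hard. More precisely, there is a deterministic polynomial-time algorithm which, given an oracle for stability, computes the permanent of any square matrix with entries in $\{0,1\}$. Every system that it submits to the oracle is either positive recurrent or transient.
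\end{theorem}

\begin{remarks}
\begin{enumerate}[label=(\alph*),wide]
\item By the last sentence of the theorem, the difficulty has nothing to do with the classification of null-recurrent cases.
\item The number of users is part of the input, and some parameters in our systems are exponentially close to $0$ or $1$. The theorem therefore does not address a fixed number of users, or approximation to a fixed accuracy; see Section~\ref{sec:discussion}.
\end{enumerate}
\end{remarks}

We next describe the systems used in the proof. Fix integers
\begin{equation}
\label{eq:data}
1\leq k<n,\qquad a_1,\ldots,a_n\geq1,\qquad b\geq0 .
\end{equation}
Write $a(S):=\sum_{j\in S}a_j$ for $S\subseteq[n]$, and $y^+:=\max(y,0)$. Define
\begin{equation}
\label{eq:Phi}
R:=2+b+a([n]),\qquad \Phi:=\Phi(b):=\sum_{S\subseteq[n]:\,|S|=k}\bigl(a(S)-b\bigr)^+ .
\end{equation}
Then $\Phi$ is an integer between $0$ and $2^nR$.

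\begin{construction}
\label{con:system}
The input consists of data~\eqref{eq:data}, an integer $m$ with $0\leq m\leq2^nR$, and a small number $u>0$. Set
\begin{equation}
\label{eq:scales}
v:=u^{k^2+6k+1},\qquad g:=u^{4n}v,\qquad h:=g^4,\qquad \delta:=k!\,g\,u^{2k+1}v,
\end{equation}
and
\[
s_j:=u^2(1-ua_j)\text{ for }j\in[n],\qquad \sigma:=\prod_{j=1}^ns_j,\qquad \mu:=h\sigma .
\]
The system has $n+3$ users: the \emph{items} $1,\ldots,n$, a \emph{blocker}~$\uB$, a \emph{gate}~$\uG$, and a \emph{test user}~$\uT$. Their parameters are given in the following table, where $\Lambda:=n\ell+\beta+\gamma$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
user & arrival probability & transmission probability\\ \hline
$j\in[n]$ & $\ell:=gu^{2k+5}$ & $1-s_j$\\
$\uB$ & $\beta:=gu^{2k}(1-ub)$ & $1-h$\\
$\uG$ & $\gamma:=u\mu$ & $1-g$\\
$\uT$ & $h\bigl(1-\frac{\Lambda}{1-h}-(m+\frac12)\delta\bigr)$ & $h$
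\end{tabular}
\end{center}
\end{construction}

\begin{theorem}
\label{thm:encoding}
There is an absolute constant $C_0\in\N$ such that, for all data~\eqref{eq:data} and all integers $0\leq m\leq2^nR$, the system of Construction~\ref{con:system} with $u=R^{-C_0n}$ satisfies~\textup{(P)} and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\Phi\leq m$, then it is positive recurrent.
\item If $\Phi>m$, then it is transient.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:idea}
Here is an informal account of the construction. When the gate and the blocker both hold packets, they almost always collide, and we say that the channel is \emph{locked}. The blocker is by far the most persistent user, so for a long time only it can succeed, and packets reaching the items stay where they are. If $S$ is the set of non-empty items, the blocker succeeds at rate about $g\prod_{j\in S}s_j$. This is much larger than its arrival rate if $|S|<k$. If $|S|=k$, the two rates are nearly equal, and the blocker's queue escapes to large values with probability about $u(a(S)-b)^+$. After an escape, the lock lasts for about $1/\mu$ slots. These episodes account for almost all collisions when $\Phi\geq1$, and so the capacity left over for the test user reveals~$\Phi$.
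\end{remark}

We record two consequences, which are proved, along with the theorems, in Section~\ref{sec:proofs}. The first applies also to criteria that ask for an auxiliary object, such as a Lyapunov function, provided that the object has a short description and can be verified quickly.

\begin{corollary}
\label{cor:criteria}
Consider systems satisfying~\textup{(P)}.
\begin{enumerate}[label=(\roman*)]
\item If stability can be decided in polynomial time, then every function in $\#\mathrm{P}$ can be computed in polynomial time; in particular, $\mathrm{P}=\mathrm{NP}$.
\item If both stability and instability always admit certificates of polynomial size that can be verified in polynomial time, then $\mathrm{NP}=\mathrm{coNP}$.
\end{enumerate}
\end{corollary}

The second concerns the location of the boundary of the stability region. Given $p_1,\ldots,p_N$ and $\lambda_1,\ldots,\lambda_{N-1}$, the \emph{critical rate} of user~$N$ is the supremum of those $\lambda_N$ for which the system is stable.

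\begin{corollary}
\label{cor:rate}
It is $\#\mathrm{P}$-hard to compute the critical rate to within $2^{-r}$, for rational parameters and $r$ given in unary. This holds even on instances for which the system is known to be stable for all small~$\lambda_N$.
\end{corollary}

\begin{example}[Five users]
Take $n=2$, $k=1$, $b=2$ and $m=0$. If $(a_1,a_2)=(2,2)$, then $\Phi=0$, and the system is stable. If $(a_1,a_2)=(1,3)$, then $\Phi=1$, and the system is transient. In the second case, item~$2$ together with the gate is enough to overload the blocker, and this is not offset by the weaker interference from item~$1$.
\end{example}

The remaining sections are organized as follows. Section~\ref{sec:saturation} reduces the stability of the test user to the value of a single stationary collision probability. Section~\ref{sec:locking} analyses one locked episode. Section~\ref{sec:proofs} evaluates the collision probability and completes the proofs, and Section~\ref{sec:discussion} discusses approximate criteria and some questions that remain open.

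\section{Comparison with a saturated system}
\label{sec:saturation}

In this section the system is arbitrary, with parameters in $(0,1)$. Single out one user~$\uT$, let $I$ be the set of the others, and put $\Lambda:=\sum_{i\in I}\lambda_i$. In the \emph{saturated system}, $\uT$ transmits whenever $\xi_\uT(t)=1$, using a dummy packet if necessary. The queue lengths of the users in~$I$ then form an irreducible Markov chain $Y$ on~$\ZP^I$.

Call a slot a \emph{collision} if at least two users \emph{of $I$} transmit in it. When $Y$ is positive recurrent, let $\chi$ denote the stationary probability of a collision in the saturated system.

\begin{proposition}
\label{prop:saturation}
Suppose that $Y$ is positive recurrent, and set
\begin{equation}
\label{eq:critical}
\lambda^\star:=p_\uT\Bigl(1-\frac{\Lambda}{1-p_\uT}-\chi\Bigr).
\end{equation}
Then $Q$ is positive recurrent if $\lambda_\uT<\lambda^\star$, and transient if $\lambda_\uT>\lambda^\star$.
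\end{proposition}

\begin{remark}
This is a version of one step of Szpankowski's characterization~\cite{szp}. The comparison by dummy packets goes back to~\cite{TM,RE}, and the tightness argument to Loynes~\cite{loynes}. We include the proof because we need both conclusions in exactly this form. If $|I|=1$, then $\chi=0$, and~\eqref{eq:critical} is the known formula for two users.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:saturation}]
Let $F(t)$ be the indicator that $\xi_\uT(t)=1$ and that no user of~$I$ transmits in slot~$t$ of the saturated system. Since $Y$ visits $0$ infinitely often, the ergodic theorem shows that the stationary rate of deliveries from~$I$ is~$\Lambda$. A delivery requires $\uT$ to be silent, so the stationary probability that exactly one user of~$I$ transmits is $\Lambda/(1-p_\uT)$. Hence $F$ has stationary mean~$\lambda^\star$.

Drive $Q$ and $Y$ by the same variables $A_i(t),\xi_i(t)$, and define
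\[
W(t+1):=(W(t)-F(t))^++A_\uT(t).
\]
If $Q(0)=(Y(0),W(0))$, then $Q(t)\leq(Y(t),W(t))$ coordinatewise for all~$t$. Indeed, suppose that this holds at time~$t$. Then every user that transmits in the original system also transmits in the saturated one. If a queue has the same positive length in both systems and delivers a packet in the saturated one, it therefore does so in the original one too. If its two lengths differ, one delivery cannot reverse their order.

Suppose that $\lambda_\uT<\lambda^\star$. Take $Y$ to be stationary, extended to negative times, and $W(0)=0$. Then
\[
W(t)\leq1+\max_{0\leq s\leq t}\sum_{r=s}^{t-1}\bigl(A_\uT(r)-F(r)\bigr).
\]
The maximum is stochastically dominated by $\sup_{s\geq0}\sum_{r=-s}^{-1}(A_\uT(r)-F(r))$, which is a.s.\ finite by the ergodic theorem. Thus the laws of $Q(t)$ are tight, and the irreducible chain~$Q$ is positive recurrent.

Suppose instead that $\lambda_\uT>\lambda^\star$, and take $Y(0)=0$ and $W(0)=y$. The ergodic theorem shows that $y+\sum_{r<t}(A_\uT(r)-F(r))$ tends to infinity, a.s. For $y$ large, it is therefore positive for all~$t$ with positive probability. On that event no dummy packet is ever used, the two systems coincide, and $Q_\uT(t)\to\infty$. Hence $Q$ is transient.
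\end{proof}

\section{Locking, survival, and subset sums}
\label{sec:locking}

From now on $Y$ is the saturated chain for Construction~\ref{con:system}, so that $I=[n]\cup\{\uB,\uG\}$. Its law does not depend on~$m$. We write $e_i$ for the unit vectors of $\ZP^I$, $|x|:=\sum_{i\in I}x_i$, and $A(t):=(A_i(t))_{i\in I}$. Subscripts in $\IP_x$ and $\IE_x$ indicate that $Y(0)=x$.

The estimates must be uniform in the data, and we adopt the following convention.
\begin{quote}
The symbol $O(y)$ denotes a quantity of absolute value at most $R^{Cn}y$, where $C$ is an absolute constant that does not depend on~$C_0$.
\end{quote}
We take $u=R^{-C_0n}$ with $C_0$ sufficiently large, so that each of the $O(u)$ terms below is as small as we need. Since $R\geq n+2$, the quantities $a_j$, $b$, $n^n$, $m$ and $\Phi$ are all $O(1)$. A product of at most $n$ factors of the form $1+O(u)$, with a common constant, is again $1+O(u)$. The definitions give
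\begin{equation}
\label{eq:sizes}
\sigma=u^{2n}(1+O(u)),\qquad g/\sigma=O(u^{2n}v),\qquad \gamma\leq\mu\leq g^4,\qquad g^2\leq\ell\leq\Lambda\leq g .
\end{equation}

Let $\tau:=\inf\{t\geq0:Y(t)=0\}$ and $\tau^+:=\inf\{t\geq1:Y(t)=0\}$, and define
\[
c(x):=\IE_x\#\{0\leq t<\tau:\text{slot $t$ is a collision}\}.
\]
The goal of this section is the following evaluation of $c$ at the smallest locked state, $x_\star:=e_\uG+e_\uB$.

\begin{proposition}
\label{prop:lock}
We have $\mu\,c(x_\star)=k!\,v\,(\Phi+O(u))$.
\end{proposition}

We begin with a Lyapunov function. Set
\[
L(x):=\frac{1+2u}{\mu}\,x_\uG+\frac3\sigma\Bigl(x_\uB+\sum_{j=1}^nx_j\Bigr).
\]

\begin{lemma}
\label{lem:drift}
The chain $Y$ is positive recurrent, with $\IE_0\tau^+=1+O(u)$. Moreover, $c(x)\leq\IE_x\tau\leq L(x)$ for all~$x$.
\end{lemma}
\begin{proof}
By~\eqref{eq:sizes}, the arrivals in one slot increase $L$ on average by
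\[
\IE L(A(0))\leq(1+2u)u+3g/\sigma=u+O(u^2).
\]
If $x_\uG\geq1$, the gate delivers a packet with probability at least $(1-h)(1-g)\mu$. The mean increment of $L$ is then at most
\[
u+O(u^2)-(1+2u)(1-h)(1-g)=-1-u+O(u^2)\leq-1 .
\]
Suppose that $x_\uG=0$ and $x\neq0$. Consider the blocker if it is non-empty, and any non-empty item otherwise. This user delivers a packet with probability at least $(1-h)(1-u^2)\sigma$, so the mean increment of $L$ is at most $-3+O(u)\leq-1$.

Thus $L(Y(t\wedge\tau))+t\wedge\tau$ is a supermartingale, and, as in Foster's criterion, $\IE_x\tau\leq L(x)$. Finally, $1\leq\IE_0\tau^+\leq1+\IE L(A(0))$.
\end{proof}

The next lemma shows that only a long-lived gate packet can contribute to $c$ on the scale $1/\mu$, and that such a packet is unlikely to be long-lived without the blocker. Let $t_0:=g^{-3}$, which is an integer with $ht_0=g$. Let $\theta$ be the least $t\geq1$ such that the gate delivers a packet in slot $t-1$.

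\begin{lemma}
\label{lem:gate}
\begin{enumerate}[label=(\roman*),wide]
\item If $x_\uG=1$ and $|x|=2$, then $\mu\,c(x)\leq(1+2u)\IP_x(\theta>2t_0)+O(g)$.
\item If $x_\uG\geq1$ and $x_\uB=0$, then $\IP_x(\theta>t_0)\leq4g/\sigma$.
\end{enumerate}
In particular, $\mu\,c(e_\uG+e_j)=O(g/\sigma)$ for every $j\in[n]$.
\end{lemma}
\begin{proof}
The Markov property and Lemma~\ref{lem:drift} give $c(x)\leq2t_0+\IE_xL(Y(2t_0))$. In case~(i), $Y_\uG(2t_0)$ is at most $\1{\theta>2t_0}$ plus the number of arrivals to the gate before time~$2t_0$. Hence
\[
\mu\,c(x)\leq2\mu t_0+(1+2u)\bigl(\IP_x(\theta>2t_0)+2\gamma t_0\bigr)+3h(1+2\Lambda t_0),
\]
and (i) follows since $\gamma\leq\mu\leq h$.

For~(ii), let $\theta'$ be the least $t\geq1$ such that, in slot $t-1$, we have $\xi_\uG=1$, $\xi_\uT=0$, and $\xi_j=0$ for all $j\in[n]$. Then $\theta'$ is independent of the arrivals, and $\IE\theta'\leq2/\sigma$. If the blocker receives no packet in the first $\theta'$ slots, then $\theta\leq\theta'$. Therefore
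\[
\IP_x(\theta>t_0)\leq\IP(\theta'>t_0)+\beta\IE\theta'\leq(t_0^{-1}+\beta)\,\frac2\sigma\leq\frac{4g}\sigma .
\]
The last assertion combines (i) and~(ii).
\end{proof}

We now introduce an idealized lock, in which neither the gate nor any item ever delivers a packet. Using the same driving variables as for~$Y$, set $S(0):=\emptyset$, $Z(0):=1$, and
\begin{equation}
\label{eq:ideal}
\begin{split}
S(t+1)&:=S(t)\cup\{j\in[n]:A_j(t)=1\},\\
Z(t+1)&:=Z(t)+A_\uB(t)-(1-\xi_\uG(t))\prod_{j\in S(t)}(1-\xi_j(t)).
\end{split}
\end{equation}
Let $\zeta:=\inf\{t\geq0:Z(t)=0\}$. The pair $(S,Z)$ is a Markov chain, and the next values of its two components are independent given its current state. Put $d_S:=g\prod_{j\in S}s_j$. While $S(t)=S$, the process $Z$ steps up with probability $\beta(1-d_S)$, and down with probability $d_S(1-\beta)$. The ratio of these probabilities is
\begin{equation}
\label{eq:ratio}
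r_S:=\frac{d_S(1-\beta)}{\beta(1-d_S)}=u^{2(|S|-k)}\bigl(1-u(a(S)-b)+O(u^2)\bigr).
\end{equation}
It is in the following lemma that the sum $\Phi$ appears.

\begin{lemma}
\label{lem:survival}
We have $\IP(\zeta=\infty)=k!\,v\,(\Phi+O(u))$.
\end{lemma}
\begin{proof}
Let $f(S,y)$ be the probability that $\zeta=\infty$ when~\eqref{eq:ideal} is started from $(S,y)$, so that $f(S,0)=0$. Set $\psi(0):=0$ and $\psi(y):=u^{1-y}$ for $y\geq1$, and note that $\psi(y)\geq y$. Define
\[
f_-(S):=f(S,1),\qquad f_+(S):=\sup_{y\geq1}\frac{f(S,y)}{\psi(y)} .
\]
Then $f_-(S)\leq f_+(S)\leq1$. We first show that
\begin{equation}
\label{eq:level-k}
f_\pm(S)=u\,(a(S)-b)^++O(u^2),\quad\text{if }|S|=k .
\end{equation}
Enlarging the set $S$ can only cancel downward moves in~\eqref{eq:ideal}. Comparison with the walk for which $S$ is held fixed, and the gambler's ruin formula, thus give $f_-(S)\geq(1-r_S)^+$.

For the upper bound, let $\varrho:=\min(r_S,1)-u^2$, which lies in $(0,1)$ by~\eqref{eq:ratio}. An increment $\Delta$ of $Z$ made while $S(t)=S$ satisfies
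\[
\IE\varrho^{\Delta}=1+\beta(1-d_S)(1-\varrho)\Bigl(\frac{r_S}{\varrho}-1\Bigr)\geq1+\beta(1-d_S)u^4\geq1+2n\ell,
\]
since $\beta u^4=(\ell/u)(1+O(u))$. The set remains unchanged with probability at least $1-n\ell$, and $(1-n\ell)(1+2n\ell)\geq1$. Hence, started from $(S,y)$, the process
\[
\varrho^{Z(t\wedge\zeta)}\,\1{S(t\wedge\zeta)=S}
\]
is a bounded submartingale. Because $k<n$, the set $S(t)$ eventually changes, and so the limit of this submartingale is at most $\1{\zeta<\infty}$. It follows that
\[
f(S,y)\leq1-\varrho^y\leq y(1-\varrho)\leq\psi(y)\bigl((1-r_S)^++u^2\bigr).
\]
Together with~\eqref{eq:ratio}, the two bounds prove~\eqref{eq:level-k}.

Now let $|S|<k$. Then $\beta=O(u^2d_S)$, and
\begin{equation}
\label{eq:step-weight}
\ell/d_S=u^{2(k-|S|)+5}(1+O(u)).
\end{equation}
For $y\geq1$ we have $\psi(y+1)=\psi(y)/u$ and $\psi(y-1)\leq u\psi(y)$. Therefore $\IE\psi(y+\Delta)\leq(1-\kappa_S)\psi(y)$, where
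\[
\kappa_S:=d_S(1-\beta)(1-u)-\beta/u=d_S(1+O(u))>0 .
\]
Distinguishing whether no item, one item, or several items join the set in the first slot, we obtain
\[
f(S,y)\leq\Bigl(f_+(S)+\ell\sum_{j\in[n]\setminus S}f_+(S\cup\{j\})\Bigr)(1-\kappa_S)\psi(y)+n^2\ell^2 .
\]
Dividing by $\psi(y)\geq1$, taking the supremum over $y$, and rearranging gives
\begin{equation}
\label{eq:recursion-up}
f_+(S)\leq\frac{\ell}{\kappa_S}\Bigl(\sum_{j\in[n]\setminus S}f_+(S\cup\{j\})+n^2\ell\Bigr).
\end{equation}
In the other direction, put $\eps_S:=d_S+\beta+n\ell=d_S(1+O(u))$. From $(S,1)$, the chain stays where it is with probability at least $1-\eps_S$, and for each $j\in[n]\setminus S$ it moves to $(S\cup\{j\},1)$ with probability at least $\ell(1-\eps_S)$. Hence
\begin{equation}
\label{eq:recursion-down}
f_-(S)\geq\frac{\ell(1-\eps_S)}{\eps_S}\sum_{j\in[n]\setminus S}f_-(S\cup\{j\}).
\end{equation}

The prefactors in~\eqref{eq:recursion-up} and~\eqref{eq:recursion-down} both have the form of the right-hand side of~\eqref{eq:step-weight}. Iterate each inequality $k$ times, starting from $S=\emptyset$. Every set of size $k$ is reached in $k!$ ways, and along each of these the product of the prefactors is $u^{k^2+6k}(1+O(u))$, since $\sum_{i=1}^k(2i+5)=k^2+6k$. The terms $n^2\ell$ contribute $O(\ell)$ in total, as there are at most $kn^k$ of them and all prefactors are less than~$1$. Since $\ell\leq uv$, we conclude from~\eqref{eq:level-k} that both $f_-(\emptyset)$ and $f_+(\emptyset)$ equal $k!\,v\,(\Phi+O(u))$.
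\end{proof}

It remains to compare the idealized lock with the true one.

\begin{proof}[Proof of Proposition~\ref{prop:lock}]
Start $Y$ from $x_\star$. Since $g/\sigma=O(uv)$, it suffices by Lemma~\ref{lem:survival} to prove that
\begin{equation}
\label{eq:lock-goal}
\mu\,c(x_\star)=(1+O(u))\IP(\zeta=\infty)+O(g/\sigma).
\end{equation}
Let $\cF$ be the $\sigma$-algebra generated by the driving variables of the slots $t<t_0$, and consider the following events in~$\cF$:
\[
\cE:=\{\xi_\uB(t)=1,\ \xi_\uT(t)=0\text{ for all }t<t_0\},\qquad
\cH:=\cE\cap\{\zeta>t_0,\ S(t_0)=[n]\}.
\]
On $\cE$, no other user can deliver a packet before time $t_0$ for as long as the blocker is non-empty. By induction on $t$, it follows that on~$\cE$, for all $t\leq\zeta\wedge t_0$,
\begin{equation}
\label{eq:agree}
Y_\uB(t)=Z(t),\qquad \{j\in[n]:Y_j(t)\geq1\}=S(t),\qquad \theta>t .
\end{equation}
We have $\IP(\cE^{\mathrm c})\leq2ht_0=2g$, and $\IP(S(t_0)\neq[n])\leq n/(\ell t_0)\leq ng$ by~\eqref{eq:sizes}. Moreover, the gambler's ruin formula and~\eqref{eq:ratio} show that
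\begin{equation}
\label{eq:late-ruin}
\IP(\zeta<\infty\mid\cF)\leq r_{[n]}=O(u^2),\quad\text{on }\cH .
\end{equation}
Consequently,
\begin{equation}
\label{eq:three}
(1-r_{[n]})\IP(\cH)\leq\IP(\zeta=\infty)\leq\IP(\zeta>t_0)\leq\IP(\cH)+O(g).
\end{equation}

For the upper bound in~\eqref{eq:lock-goal}, note that, by~\eqref{eq:agree}, on $\cE\cap\{\zeta\leq t_0\}$ the blocker empties by time~$t_0$ and before time~$\theta$. The strong Markov property at the first time that $Y_\uB=0$, with Lemma~\ref{lem:gate}(ii), gives
\[
\IP_{x_\star}(\theta>2t_0)\leq\IP(\zeta>t_0)+2g+4g/\sigma .
\]
The upper bound now follows from Lemma~\ref{lem:gate}(i) and~\eqref{eq:three}.

For the lower bound, call slot $t$ \emph{open} if $\xi_\uB(t)=0$ and, in addition, either $\xi_\uG(t)=0$ or $\xi_j(t)=0$ for all $j\in[n]$. Slots are open independently, with probability
\[
\nu:=h(g+\sigma-g\sigma)=\mu(1+O(u)).
\]
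Let $t_1$ be the first open slot at or after $t_0$, and let $M$ be the number of slots $t\in[t_0,t_1)$ with $\xi_\uB(t)=\xi_\uG(t)=1$. Then $M$ is independent of $\cF$, and
\begin{equation}
\label{eq:M}
\IE M=\frac{(1-h)(1-g)}{\nu},\qquad \IE M^2\leq\IE(t_1-t_0)^2\leq\frac2{\nu^2}.
\end{equation}
If all users of $I$ are non-empty and a slot is not open, then either the blocker transmits, or both the gate and some item do. In either case neither the gate nor an item delivers a packet. The blocker can deliver one only if the gate and all items are silent. Starting from~\eqref{eq:agree}, an induction therefore shows that on $\cH\cap\{\zeta=\infty\}$, throughout $[t_0,t_1]$, the gate and all items are non-empty and $Y_\uB\geq Z\geq1$.

On this event, all the slots counted by $M$ are thus collisions occurring before~$\tau$. By the conditional Cauchy--Schwarz inequality,~\eqref{eq:late-ruin} and~\eqref{eq:M},
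\[
c(x_\star)\geq\IE\bigl[M\,\mathbf 1_{\cH}\,\1{\zeta=\infty}\bigr]\geq\IP(\cH)\Bigl(\IE M-\sqrt{r_{[n]}\IE M^2}\Bigr)=\frac{1+O(u)}{\mu}\IP(\cH).
\]
With~\eqref{eq:three}, this gives the lower bound in~\eqref{eq:lock-goal}.
\end{proof}

\section{Collision probability for the saturated system}
\label{sec:proofs}

We now pass from a single locked episode to the stationary regime, and then prove the results of Section~\ref{sec:results}. Recall the definition of $\delta$ from~\eqref{eq:scales}.

\begin{proposition}
\label{prop:chi}
The stationary collision probability satisfies $\chi=\delta\,(\Phi+O(u))$.
\end{proposition}
\begin{proof}
Start $Y$ from $0$. Let $\rho:=\inf\{t\geq1:|Y(t)|\neq1\}$, so that $\rho\leq\tau^+$, and put $q(x):=\IP_0(Y(\rho)=x)$. There are no collisions before time~$\rho$. Regeneration at~$0$ and the strong Markov property give
\begin{equation}
\label{eq:cycle}
\chi=\frac1{\IE_0\tau^+}\sum_{|x|\geq2}q(x)\,c(x).
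\end{equation}

To estimate $q$, let $w_i$ be the expected number of visits to $e_i$ before time~$\rho$. By Lemma~\ref{lem:drift}, $w:=\sum_{i\in I}w_i\leq\IE_0\tau^+-1=O(u)$. In state $e_i$, the packet fails to be delivered with probability $\phi_i:=1-(1-h)p_i\leq2u^2$. Each visit to $e_i$ before time $\rho$ follows either an arrival to user~$i$, or such a failure in state~$e_i$. Hence $w_i\leq\lambda_i(1+w)+\phi_iw_i$, and so $w_i\leq2\lambda_i$.

Write $\lambda^x:=\prod_{i\in I}\lambda_i^{x_i}$, so that $\IP(A(0)=x)\leq\lambda^x$. Decomposing according to the last step before~$\rho$, we get, for $|x|\geq2$,
\begin{align*}
q(x)&\leq(1+w)\IP(A(0)=x)+\sum_{i:\,x_i\geq1}w_i\phi_i\IP(A(0)=x-e_i)\\
&\leq(1+O(u))\lambda^x .
\end{align*}
Also $q(x_\star)\geq\IP(A(0)=x_\star)=\gamma\beta(1-\ell)^n$. Thus $q(x_\star)=\gamma\beta(1+O(u))$.

Since $q(x)=0$ unless every coordinate of $x$ is at most~$2$, the sum in~\eqref{eq:cycle} has $O(1)$ non-zero terms. Those with $x\neq x_\star$ are of three kinds.
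\begin{itemize}
\item If $x_\uG=0$, then $\lambda^x\leq g^2$ and $c(x)\leq L(x)=O(1/\sigma)$.
\item If $x_\uG=2$, or if $x_\uG=1$ and $|x|\geq3$, then $\lambda^x\leq\gamma g^2$ and $c(x)\leq L(x)=O(1/\mu)$.
\item If $x=e_\uG+e_j$ with $j\in[n]$, then $\lambda^x\leq\gamma g$ and $c(x)=O(g/(\sigma\mu))$, by Lemma~\ref{lem:gate}.
\end{itemize}
In each case $q(x)c(x)=O(g^2/\sigma)$. As $\gamma=u\mu$, it follows from~\eqref{eq:cycle} and Lemma~\ref{lem:drift} that
\[
\chi=(1+O(u))\,u\beta\,\mu\,c(x_\star)+O(g^2/\sigma).
\]
By Proposition~\ref{prop:lock}, the first term is $\delta(\Phi+O(u))$. By~\eqref{eq:sizes}, the second is $O(gu^{2n}v)$, which is $O(u\delta)$ because $n\geq k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:encoding}]
All parameters in Construction~\ref{con:system} are rational. They lie in $(0,1)$ for $C_0$ large, since $ua_j$, $ub$, $\Lambda$ and $(m+\frac12)\delta$ are $O(u)$. By Proposition~\ref{prop:chi}, we may fix the absolute constant $C_0$ so that, in addition,
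\begin{equation}
\label{eq:quarter}
|\chi-\delta\Phi|\leq\delta/4 .
\end{equation}
Lemma~\ref{lem:drift} shows that Proposition~\ref{prop:saturation} applies, and
\[
\lambda^\star-\lambda_\uT=h\bigl((m+\tfrac12)\delta-\chi\bigr).
\]
By~\eqref{eq:quarter}, this is positive if $\Phi\leq m$, and negative if $\Phi\geq m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $u=R^{-C_0n}$, the parameters in Construction~\ref{con:system} can be computed in time polynomial in $n$ and $\log R$, since all the exponents involved are polynomial in~$n$. By Theorem~\ref{thm:encoding}, one stability query decides whether $\Phi\leq m$, and the queried system is positive recurrent or transient. Bisection on $0\leq m\leq2^nR$ therefore finds $\Phi$ in polynomial time.

To express a permanent in terms of $\Phi$, we use the familiar encoding of exact covers by digits, due to Karp~\cite{karp}. Take a $k\times k$ matrix with entries in $\{0,1\}$, having $n$ non-zero entries. If $n\leq k$, its permanent is $1$ if it is a permutation matrix and $0$ otherwise, so suppose that $n>k$. If the $j$th non-zero entry lies in row $i$ and column $i'$, put
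\[
a_j:=(n+1)^{i-1}+(n+1)^{k+i'-1},\qquad\text{and let}\qquad b:=\sum_{i=0}^{2k-1}(n+1)^i .
\]
No carries occur when distinct $a_j$ are added in base $n+1$. Hence $a(S)=b$ if and only if $S$ contains exactly one entry from each row and each column. For integers $y$ we have $(y+1)^+-2y^++(y-1)^+=\1{y=0}$. The permanent therefore equals
\begin{equation}
\label{eq:permanent}
\#\{S\subseteq[n]:|S|=k,\ a(S)=b\}=\Phi(b-1)-2\Phi(b)+\Phi(b+1).
\end{equation}
In each of the three instances on the right, $\log R$ is polynomial in~$k$. Thus the permanent is computed in polynomial time, and Valiant's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criteria}]
Part~(i) is immediate from Theorem~\ref{thm:main}. Under the hypothesis of~(ii), a non-deterministic machine can run the algorithm of Theorem~\ref{thm:main} by guessing the answer to each query together with a certificate, and rejecting if a certificate fails. Some branch survives, and every surviving branch computes the permanent correctly. Hence $\mathrm{P}^{\#\mathrm{P}}\subseteq\mathrm{NP}$. Since $\mathrm{coNP}\subseteq\mathrm{P}^{\#\mathrm{P}}$, we get $\mathrm{NP}=\mathrm{coNP}$.
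\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
By Proposition~\ref{prop:saturation}, the critical rate of $\uT$ in Construction~\ref{con:system} is $h(1-\frac{\Lambda}{1-h}-\chi)$, which is positive, and the system is stable at all smaller rates. Choose $r$ minimal such that $2^{-r}\leq h\delta/8$; then $r$ is polynomial in $n$ and $\log R$. An approximation of the critical rate to within $2^{-r}$ determines $\chi/\delta$ to within $1/8$. By~\eqref{eq:quarter}, it determines the integer~$\Phi$. Now apply~\eqref{eq:permanent}.
\end{proof}

\section{Discussion and connection to approximate criteria}
\label{sec:discussion}

\subsection{Approximating the stability region}

The systems in Construction~\ref{con:system} are exponentially close to the boundary of the stability region, and most of their users transmit with probability close to~$1$. There is thus no conflict with the accuracy of the independence approximation established in~\cite{BMP}, where transmission probabilities are of order $1/N$. Corollary~\ref{cor:rate} excludes, unless $\mathrm P=\mathrm{NP}$, a method that locates the boundary to accuracy $\eps$ in time polynomial in the size of the system and $\log(1/\eps)$. A weaker requirement remains open.

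\begin{problem}
Is there a randomized algorithm, with running time polynomial in the size of the system and $1/\eps$, that distinguishes the case where $((1+\eps)\lambda,p)$ is stable from the case where $((1-\eps)\lambda,p)$ is unstable?
\end{problem}

We also do not know the complexity of the exact problem when $N$ is fixed, or when all users have the same transmission probability. Our construction stores the numbers $a_j$ in the transmission probabilities of $n$ different users, and so applies to neither case.

\subsection{Optimizing over transmission probabilities}

A different classical question asks for which $\lambda$ there is \emph{some} $p$ that makes the system stable. It is conjectured that, up to its boundary, this set consists of the $\lambda$ for which there exists $p$ with $\lambda_i\leq p_i\prod_{j\neq i}(1-p_j)$ for all~$i$; see~\cite{XWW} for the history, and Anantharam~\cite{anantharam} for a proof under a particular correlated arrival process. Membership of the conjectured set reduces to the existence of a positive root of a polynomial in one variable~\cite{XWW}. Our results neither prove nor contradict this conjecture. If it is true, then deciding whether given traffic can be stabilized is easy, away from boundary cases, although by Theorem~\ref{thm:main} it is hard to decide whether a given choice of transmission probabilities stabilizes it.

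\begin{thebibliography}{99}

\bibitem{abramson} N.~Abramson, The ALOHA system: another alternative for computer communications. In \emph{Proc.\ AFIPS Fall Joint Computer Conference}, 1970, pp.~281--285.

\bibitem{anantharam} V.~Anantharam, The stability region of the finite-user slotted ALOHA protocol. \emph{IEEE Trans.\ Inform.\ Theory} {\bf 37} (1991) 535--540.

\bibitem{BMP} C.~Bordenave, D.~McDonald and A.~Prouti\`ere, Asymptotic stability region of slotted Aloha. \emph{IEEE Trans.\ Inform.\ Theory} {\bf 58} (2012) 5841--5855.

\bibitem{BJL} S.~Borst, M.~Jonckheere and L.~Leskel\"a, Stability of parallel queueing systems with coupled service rates. \emph{Discrete Event Dyn.\ Syst.} {\bf 18} (2008) 447--472.

\bibitem{BK} T.~Br\'azdil and S.~Kiefer, Stabilization of branching queueing networks. arXiv:1112.1041.

\bibitem{dai} L.~Dai, A theoretical framework for random access: stability regions and transmission control. \emph{IEEE/ACM Trans.\ Netw.} {\bf 30} (2022) 2173--2200.

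\bibitem{gamarnik} D.~Gamarnik, On deciding stability of constrained homogeneous random walks and queueing systems. \emph{Math.\ Oper.\ Res.} {\bf 27} (2002) 272--293.

\bibitem{GK} D.~Gamarnik and D.~Katz, On deciding stability of multiclass queueing networks under buffer priority scheduling policies. \emph{Ann.\ Appl.\ Probab.} {\bf 19} (2009) 2008--2037.

\bibitem{GM} J.B.~Goodman and W.A.~Massey, The non-ergodic Jackson network. \emph{J.\ Appl.\ Probab.} {\bf 21} (1984) 860--869.

\bibitem{karp} R.M.~Karp, Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, Plenum, New York, 1972, pp.~85--103.

\bibitem{KM} S.C.~Kompalli and R.R.~Mazumdar, On a generalized Foster--Lyapunov type criterion for the stability of multidimensional Markov chains with applications to the slotted-Aloha protocol with finite number of queues. arXiv:0906.0958.

\bibitem{loynes} R.M.~Loynes, The stability of a queue with non-independent inter-arrival and service times. \emph{Proc.\ Cambridge Philos.\ Soc.} {\bf 58} (1962) 497--520.

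\bibitem{LE} W.~Luo and A.~Ephremides, Stability of $N$ interacting queues in random-access systems. \emph{IEEE Trans.\ Inform.\ Theory} {\bf 45} (1999) 1579--1587.

\bibitem{RE} R.R.~Rao and A.~Ephremides, On the stability of interacting queues in a multiple-access system. \emph{IEEE Trans.\ Inform.\ Theory} {\bf 34} (1988) 918--930.

\bibitem{szp} W.~Szpankowski, Stability conditions for some distributed systems: buffered random access systems. \emph{Adv.\ in Appl.\ Probab.} {\bf 26} (1994) 498--515.

\bibitem{TM} B.S.~Tsybakov and V.A.~Mikhailov, Ergodicity of a slotted ALOHA system. \emph{Problemy Peredachi Informatsii} {\bf 15} (1979), no.~4, 73--87.

\bibitem{valiant} L.G.~Valiant, The complexity of computing the permanent. \emph{Theoret.\ Comput.\ Sci.} {\bf 8} (1979) 189--201.

\bibitem{XWW} N.~Xie, J.M.~Walsh and S.~Weber, Properties of an Aloha-like stability region. arXiv:1408.3469.

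\end{thebibliography}

\end{document}
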